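\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title[Large solitary waves with piecewise constant vorticity]{Large-amplitude solitary solutions to the steady Euler equations with piecewise constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study solitary waves on the interface between two layers of constant vorticity in a channel. Matthies, Sewell and Wheeler constructed such waves at speeds slightly above the long-wave speed. Here the smallness assumption is removed. Under an explicit condition on the two mass fluxes, we find exactly the speeds at which waves of elevation or depression exist, and we show that neither part of this condition can be deleted. For all the parameters covered by the small-amplitude theory, we also construct a global continuum of solitary waves and classify its limits. If the vorticity has one sign and the conjugate flow does not fit inside the channel, the continuum reaches an extreme solitary wave with a right-angled crest.
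\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An interface between two unbounded regions of constant vorticity is called a \emph{vorticity front}. In a channel, a flat vorticity front carries dispersive waves, and Matthies, Sewell and Wheeler \cite{MSW} proved that it also carries exact solitary waves of the Euler equations. Their proof is a centre manifold reduction. It therefore gives waves of small amplitude, with speeds in an interval of unspecified length.

We ask which speeds actually occur, and what becomes of the waves as they grow. For a large, explicit set of parameters we answer the first question completely. The speeds fill the open interval between the long-wave speed and the speed at which a second shear flow, the \emph{conjugate flow}, has the same mass fluxes and flow force as the one at infinity. It is natural to guess that this is always the answer, but it is not. The set of speeds can be disconnected, and the waves can develop a corner before the conjugate speed is reached.

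\subsection{The problem}

We use the setting of \cite{MSW}. Fix $h\in(0,1)$ and vorticities with $\omega_0-\omega_1=1$. A function $\eta\in C^2(\R)$ with $0<h+\eta<1$ divides the channel $\Sigma=\R\times(0,1)$ into the layers $\Omega_0=\{Y<h+\eta(X)\}$ and $\Omega_1=\{Y>h+\eta(X)\}$. The velocity $(U,V)$ is bounded and continuous on $\overline\Sigma$, is $C^1$ with bounded derivatives up to the boundary of each layer, and satisfies
\begin{subequations}\label{eqn:problem}
\begin{alignat}{2}
U_X+V_Y=0,\quad U_Y-V_X&=\omega_i &\qquad&\text{in }\Omega_i,\ i=0,1,\\
V&=0&&\text{on }Y=0\text{ and }Y=1,\\
V&=\eta_XU&&\text{on }Y=h+\eta(X).\label{eqn:kinematic}
\end{alignat}
\end{subequations}
A \emph{solitary wave} is a solution with $\eta\not\equiv0$ and $\eta\to0$ as $X\to\pm\infty$. It is a \emph{wave of elevation} if $\eta>0$, and a \emph{wave of depression} if $\eta<0$.

By Lemma~\ref{lem:stream} below, every solitary wave tends at infinity to a shear flow $U=\omega_i(Y-h)+c$, and we call $c$ its \emph{speed}. Put
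\[
\eps=c-h(1-h),\qquad \theta=(3h-1)\omega_0-(3h-2)\omega_1,\qquad \hat h=h-\tfrac23\theta .
\]
The number $\hat h$ is the height of the interface in the conjugate flow, which occurs at $\eps=\theta^2/9$. The mass fluxes of the lower and upper layers are
\begin{equation}\label{eqn:fluxes}
Q_0=\eps h+\tfrac12h^2(2-2h-\omega_0),\qquad
Q_1=\eps(1-h)+\tfrac12(1-h)^2(\omega_0-1+2h).
\end{equation}

\subsection{Main results}

Theorem~1.1 of \cite{MSW} gives a solitary wave when $\theta\ne0$ and $\eps>0$ is sufficiently small. Our first theorem replaces smallness by a necessary and sufficient condition.

\begin{thm}\label{thm:range}
Suppose that $h,\omega_0,c$ satisfy
\begin{subequations}\label{eqn:H}
\begin{gather}
Q_0>0\quad\text{and}\quad Q_1>0,\label{eqn:H1}\\
\text{if }\omega_0\omega_1<0,\text{ then}\quad 54Q_0\ge|\omega_1|\quad\text{and}\quad 54Q_1\ge|\omega_0|.\label{eqn:H2}
\end{gather}
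\end{subequations}
Then \eqref{eqn:problem} has a wave of elevation or depression with speed $c$ if and only if
\begin{equation}\label{eqn:range}
0<\eps<\tfrac19\theta^2\qquad\text{and}\qquad 0<\hat h<1.
\end{equation}
\end{thm}

The fluxes increase with $c$, so for many pairs $(h,\omega_0)$ the hypothesis holds for every $\eps>0$. Here are three examples.

\begin{cor}\label{cor:range}
Suppose that one of the following holds:
\begin{enumerate}[label=\rm(\alph*)]
\item $1-2h\le\omega_0\le2-2h$ and $\omega_0\omega_1\ge0$;
\item $h(1-h)\ge\frac1{27}$ and $\theta(\omega_0-1+h)\le0$;
\item $h=\frac12$ and $0\le\omega_0\le1$.
\end{enumerate}
Then a wave of elevation or depression with speed $c$ exists if and only if
\[
h(1-h)<c<h(1-h)+\tfrac19\theta^2.
\]
\end{cor}

For $\theta\neq0$, the second inequality in (b) describes four of the six parameter regions in \cite[Table~1]{MSW}, namely those in which the small waves have a centre.

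The bounds on the speed need no assumption on the fluxes, and neither does the shape of the wave.

\begin{thm}\label{thm:necessary}
Consider a solitary wave for which either $\eps\ge0$ or $\eta$ does not change sign. Then $0<\eps<\theta^2/9$, and in particular $\theta\neq0$. Moreover $\theta\eta<0$, $\eta\in C^\infty(\R)$, and $U>0$ on the interface. After a translation, $\eta$ is even, $\theta X\eta_X>0$ for $X\ne0$, and
\begin{equation}\label{eqn:amplitude}
|\eta(0)|>\tfrac23\Big(|\theta|-\sqrt{\theta^2-9\eps}\Big).
\end{equation}
\end{thm}

As $\eps\to0$, the right-hand side of \eqref{eqn:amplitude} agrees to leading order with the amplitude $3\eps/|\theta|$ found in \cite{MSW}. As $\eps\to\theta^2/9$ it tends to $2|\theta|/3$.

Our next result applies whenever $\theta\ne0$.

\begin{thm}\label{thm:global}
Let $\theta\ne0$. There is a connected set $\mathcal C\subset\R\times L^\infty(\R)$ of pairs $(c,\eta)$, consisting of $(h(1-h),0)$ and of waves as in Theorem~\ref{thm:necessary}, with the following property. Along some sequence in $\mathcal C$, either
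\begin{enumerate}[label=\rm(\roman*)]
\item \textup{(Broadening)} $\eps\to\theta^2/9$ and $h+\eta\to\hat h$ locally uniformly,
\end{enumerate}
or the velocities converge locally uniformly to a non-shear weak solution whose interface is symmetric, is monotone for $X>0$, tends to $Y=h$ at infinity, and satisfies one of the following.
\begin{enumerate}[label=\rm(\roman*),resume]
\item \textup{(Corner)} It avoids the walls and is a smooth graph for $X\ne0$. At $X=0$ it has a stagnation point and a right angle, with $\eta_X(0\pm)=\pm\operatorname{sgn}\theta$.
\item \textup{(Contact)} It touches a wall.
\item \textup{(Overturning)} It avoids the walls and has a vertical tangent.
\end{enumerate}
Alternatives \textup{(i)} and \textup{(iii)} require $0<\hat h<1$, and \textup{(iv)} requires $\omega_0\omega_1<0$. Hence \textup{(ii)} occurs whenever $\omega_0\omega_1\ge0$ and $\hat h\notin(0,1)$. If \eqref{eqn:H} holds for all $\eps>0$, then \textup{(i)} occurs.
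\end{thm}

For example, when $h=\frac12$ there is a solitary wave with a right-angled corner for every $\omega_0\le-\frac14$ and every $\omega_0\ge\frac54$.

Finally, neither line of \eqref{eqn:H} can be deleted from Theorem~\ref{thm:range}.

\begin{thm}\label{thm:gap}
\hfill
\begin{enumerate}[label=\rm(\alph*)]
\item For each $h\in(\frac13,1)$ there is $\delta>0$ such that, if $1-\delta<\hat h<1$, then $\omega_0\omega_1>0$ and the set of speeds of waves of elevation is not an interval.
\item There are $h,\omega_0,c$ satisfying \eqref{eqn:H1} and \eqref{eqn:range} for which \eqref{eqn:problem} has no solitary wave with speed $c$.
\end{enumerate}
\end{thm}

\begin{rk}
We do not determine the set of speeds when \eqref{eqn:H} fails, and we do not claim that the constant $54$ is optimal. We also leave open uniqueness at a given speed, and whether there are waves with $\eps<0$ for which $\eta$ changes sign. In \eqref{eqn:problem} the interface is a graph, so Theorem~\ref{thm:gap}(b) does not exclude overhanging waves.
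\end{rk}

\subsection{Related work}

The closest results are \cite{MSW} and the work of Doak, Matthies, Sewell and Wheeler \cite{DMSW} on periodic solutions of the same equations. The latter constructs global curves which end either in stagnation on the interface or in the degeneration of a conformal map, and it observes corners and wall contact numerically. Higuera and Jim\'enez \cite{HJ} computed solitary waves on a layer of vorticity next to a single wall. We know of no earlier rigorous construction of large solitary solutions of \eqref{eqn:problem}.

For two layers of different densities, Amick and Turner \cite{AT} found continua of solitary waves which broaden or overturn, and Chen, Walsh and Wheeler \cite{CWW} constructed large fronts. The role of conjugate flows goes back to Benjamin \cite{Benjamin}. Obtaining a continuum of solitary waves as a limit of continua for compact problems is an idea we take from Amick and Toland \cite{AmickToland}. We combine it with the index arguments of Rabinowitz \cite{Rabinowitz} and Amann \cite{Amann}.

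Several of our tools come from the study of vortex patches. Huang and Tong \cite{HT} constructed a touching pair of patches as a fixed point of the map which sends a monotone graph to the zero level of its stream function. We use a map of the same kind, and the first inequality of Lemma~\ref{lem:vertical} is a channel analogue of the monotonicity on which their construction rests. Our symmetry proof adapts the moving plane arguments of Fraenkel \cite{Fraenkel} and of Craig and Sternberg \cite{CS}.

Wang, Zhang and Zhou \cite{WZZ} showed that the singular points of Lipschitz rotating patches are right-angled corners, and Huang, Tong and Zheng \cite{HTZ} constructed rotating patches with such corners. To find the angle in our problem we follow the quadratic part of the stream function from scale to scale, an idea due to Andersson, Shahgholian and Weiss \cite{ASW}.

\subsection{Outline of the paper}

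Section~\ref{sec:prelims} writes the stream function as a Green potential and proves two inequalities for such potentials. Section~\ref{sec:signs} determines the signs of $\eta$ and $\eps$ and proves symmetry. In Section~\ref{sec:reformulation} we pass to a compact class of weak solutions, study how they can be singular, and prove Theorem~\ref{thm:necessary}. Theorems~\ref{thm:range} and~\ref{thm:global} are proved in Section~\ref{sec:existence}, and Theorem~\ref{thm:gap} in Section~\ref{sec:gap}.

\section{Preliminaries}\label{sec:prelims}

Throughout, $m=1-h$, and $C,\kappa$ are positive constants which may change from line to line. The reflection $Y\mapsto1-Y$, $V\mapsto-V$ preserves \eqref{eqn:problem}, the numbers $c$ and $\eps$, and the hypothesis \eqref{eqn:H}. It acts on the other quantities by
\begin{equation}\label{eqn:reflection}
(h,\eta,\omega_0,\omega_1,Q_0,Q_1,\theta,\hat h)\mapsto(m,-\eta,-\omega_1,-\omega_0,Q_1,Q_0,-\theta,1-\hat h).
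\end{equation}

The Dirichlet Green function of $-\Delta$ in $\Sigma$ is $G(X-X',Y,Y')$, where
\[
G(x,Y,Y')=\frac1{4\pi}\log\Big(1+\frac{2\sin\pi Y\sin\pi Y'}{\cosh\pi x-\cos\pi(Y-Y')}\Big).
\]
It is strictly decreasing in $|x|$, and its integral over $x\in\R$ is the one-dimensional Green function $g(Y,Y')=\min(Y,Y')(1-\max(Y,Y'))$. From the formula,
\begin{equation}\label{eqn:Gbounds}
G\ge\kappa e^{-\pi|x|}\sin\pi Y\sin\pi Y',\qquad
G\le\begin{cases}Ce^{-\pi|x|}\sin\pi Y'&\text{if }|x|\ge1,\\ C\log(2/|x|)&\text{if }|x|<1.\end{cases}
\end{equation}

For $\chi\in L^\infty(\Sigma)$, the Green potential $\G\chi$ is the unique bounded solution of $-\Delta\phi=\chi$ which vanishes on the walls. For each $\alpha<1$ its $C^{1,\alpha}(\overline\Sigma)$ norm is at most $C\|\chi\|_\infty$. Hence bounded almost everywhere convergence of $\chi$ gives convergence of $\G\chi$ in $C^1_{\rm loc}(\overline\Sigma)$.

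Suppose that $\chi$ is even in $X$, non-increasing in $|X|$, and not independent of $X$. Then $-\partial_X\G\chi$ is the Green potential of the positive measure $-\partial_X\chi$ in the half strip $X>0$. In particular
\begin{equation}\label{eqn:horizontal}
\partial_X\G\chi<0\qquad\text{for }X>0,\ 0<Y<1.
\end{equation}

The stream function of the shear flow at infinity is
\[
\Psi_c(Y)=c(Y-h)+\tfrac12(\omega_1+\one_{Y<h})(Y-h)^2,
\]
and \eqref{eqn:fluxes} says that $\Psi_c(0)=-Q_0$ and $\Psi_c(1)=Q_1$.

\begin{lem}\label{lem:stream}
Given a solitary wave, let $\Psi$ satisfy $\Psi_Y=U$, $\Psi_X=-V$, and $\Psi=0$ on the interface. Then for some $c\in\R$,
\[
\Psi=\Psi_c-\phi,\qquad\text{where}\quad\phi=\G(\one_{\Omega_0}-\one_{Y<h}),
\]
and $\phi,\nabla\phi\to0$ uniformly as $|X|\to\infty$.
\end{lem}
\begin{proof}
By \eqref{eqn:problem}, such a $\Psi$ exists, is bounded and $C^1$, is constant on each wall, and solves $\Delta\Psi=\omega_1+\one_{\Omega_0}$. By uniqueness of bounded solutions, $\Psi+\phi$ is a function $\psi(Y)$ with $\psi''=\omega_1+\one_{Y<h}$. The decay of $\phi$ and $\nabla\phi$ follows from that of $\eta$. Letting $X\to\infty$ along the interface gives $\psi(h)=0$, so $\psi=\Psi_c$ with $c=\psi'(h)$.
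\end{proof}

We will compare waves with flat layers. For $0\le r\le m$, define
\[
\phi^r(Y)=\int_h^{h+r}g(Y,Y')\,dY',\qquad W(r)=\int_h^{h+r}\big(\Psi_c-\tfrac12\phi^r\big)\,dY .
\]
Since $\phi^r(h+r)=(m-r)(hr+\frac12r^2)$ and $\theta=\omega_1+3h-1$, we have
\begin{equation}\label{eqn:W}
\begin{aligned}
W'(r)&=(\Psi_c-\phi^r)(h+r)=\tfrac12r(r^2+\theta r+2\eps),\\
W(r)&=\tfrac12r^2\big(\tfrac14r^2+\tfrac13\theta r+\eps\big).
\end{aligned}
\end{equation}
The cubic $W'$ is the one which counts shear flows in \cite[Section~3]{MSW}.

The following lemma will keep our interfaces from overturning.

\begin{lem}\label{lem:vertical}
Let $\chi\ge0$ be bounded and non-increasing in $Y$, and let $\Phi=\G\chi$. Then
\[
\Phi_Y\le\Phi/Y\quad\text{for }0<Y<1,\qquad \Phi_Y\le\pi\cot(\pi Y)\,\Phi\quad\text{for }0<Y\le\tfrac12.
\]
\end{lem}
\begin{proof}
By approximation we may assume that $\chi$ is smooth and vanishes for large $|X|$. Let $w=Y$ and $\mu=0$ in the first case, and $w=\sin\pi Y$ and $\mu=\pi^2$ in the second. Then $w''=-\mu w$, and in the stated range of $Y$ the function $z=w\Phi_Y-w'\Phi$ satisfies
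\[
\Delta z-\frac{2w'}{w}z_Y-\mu z=w'\chi-w\chi_Y\ge0.
\]
It vanishes on $Y=0$ and as $|X|\to\infty$, so a positive maximum would have to lie on the upper boundary.

In the first case $z_Y=-\chi\le0$ on $Y=1$, and the Hopf lemma excludes such a maximum. In the second case, $\Phi(X,Y)-\Phi(X,1-Y)$ is superharmonic for $0<Y<\frac12$ and has zero boundary values. It is therefore non-negative, and so $z=\Phi_Y\le0$ on $Y=\frac12$.
\end{proof}

\section{Signs and symmetry}\label{sec:signs}

For a function $\eta\ge0$ we write $D=\{h<Y<h+\eta(X)\}$. We first read off the sign of $\eps$ from the tail of the wave.

\begin{lem}\label{lem:tail}
Let $\eta\colon\R\to[0,m]$ be measurable, not almost everywhere zero, and tend to $0$ as $X\to\infty$. Suppose that $\phi=\G\one_D$ satisfies $\phi(X,h+\eta(X))=\Psi_c(h+\eta(X))$ for all large $X$. Then $\eps\ge0$. If $\theta<0$, then $\eps>0$.
\end{lem}
\begin{proof}
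Assume that $\eps\le0$. All estimates below are for large $X$. Put $\gamma=g(\,\cdot\,,h)$ and
\[
M(X)=\int_0^1\phi\gamma\,dY,\qquad N(X)=2\pi\int_0^1\phi\sin\pi Y\,dY=\int_De^{-\pi|X-X'|}\sin\pi Y'\,dX'dY'.
\]
These two functions are positive, are comparable, and tend to $0$. So neither can be concave for all large $X$. They satisfy $|N'|\le\pi N$ and
\begin{equation}\label{eqn:MN}
M''=\phi(X,h)-\phi^{\eta(X)}(h),\qquad N''=\pi^2N-2\pi\int_h^{h+\eta}\sin\pi Y\,dY.
\end{equation}

\emph{Step 1: a Harnack inequality.} By \eqref{eqn:Gbounds}, $\kappa N\le\phi(X,h+\eta)=c\eta+\frac12\omega_1\eta^2$. If $c\le0$, this gives $N=o(\eta)$ and hence $N''<0$, which is impossible. Thus $c>0$, and $\kappa N\le\eta\le C\bar\phi$, where $\bar\phi(X)=\max_Y\phi(X,Y)$.

The upper bounds in \eqref{eqn:Gbounds} give $\bar\phi\le CN+k*\eta$, with $k(x)=C\log(2/|x|)\one_{|x|<1}$. Using this twice, and the fact that $k*k$ is bounded, we find
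\[
\bar\phi\le C(N+k*N+k*k*\eta)\le CN.
\]
So $\eta$, $\bar\phi$, $M$ and $N$ are all comparable.

\emph{Step 2: the limit of the tail.} Let $X_n\to\infty$ and $s_n=\eta(X_n)$, and put
\[
\phi_n(X,Y)=\phi(X_n+X,Y)/s_n,\qquad\zeta_n(X)=\eta(X_n+X)/s_n.
\]
By Step~1 these are locally uniformly bounded. The vertical sections of $-\Delta\phi_n$ have mass $\zeta_n$, so the logarithmic bound in \eqref{eqn:Gbounds} makes the $\phi_n$ locally equicontinuous. Along a subsequence, $\phi_n\to\phi_\infty$ and $\zeta_n\to\zeta=\phi_\infty(\,\cdot\,,h)/c$ locally uniformly. Here $\zeta(0)=1$ and $-\Delta\phi_\infty=\zeta\,\delta_{Y=h}$.

The function $M_\infty=\int_0^1\phi_\infty\gamma\,dY$ is non-negative, and $M_\infty''=(c-hm)\zeta=\eps\zeta\le0$ on $\R$. It is therefore constant, and $\eps=0$. This proves the first claim.

Step~1 now shows that $\phi_\infty$ is bounded, so $c\zeta=K*\zeta$ with $K=G(\,\cdot\,,h,h)>0$. The Fourier transform of $K$ takes the value $c=hm$ only at the origin. Hence the bounded function $\zeta$ is constant, which gives $\zeta\equiv1$ and $\phi_\infty=\gamma$.

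\emph{Step 3: the quadratic term.} The functions $f_n=\phi_n-\phi^{s_n}/s_n$ tend to $0$ locally uniformly. For $|X|\le1$, $\Delta f_n$ is bounded by $1/s_n$ and is supported in a horizontal layer of thickness $o(s_n)$. Since $\int_\R|y|(x^2+y^2)^{-1}dx=\pi$ for $y\neq0$, the Newtonian potential of this part of $\Delta f_n$ tends to zero locally uniformly, together with its $Y$ derivative. The rest of $f_n$ is harmonic for $|X|<1$. Hence $\partial_Yf_n(0,Y)\to0$ uniformly for $Y$ near $h$.

As the sequence $X_n$ was arbitrary, $\phi_Y(X,Y)=\phi^{\eta(X)}_Y(Y)+o(\eta)$ for $h\le Y\le h+\eta$. We integrate this in $Y$ and use \eqref{eqn:MN} and \eqref{eqn:W} to obtain
\[
M''=W'(\eta)+o(\eta^2)=\tfrac12\theta\eta^2+o(\eta^2).
\]
If $\theta<0$, then $M$ is eventually concave, a contradiction.
\end{proof}

\begin{prop}\label{prop:symmetry}
Under the hypotheses of Theorem~\ref{thm:necessary}, we have $\theta\eta<0$ and $\eps>0$. After a translation, $\eta$ is even and $|\eta|$ is non-increasing in $|X|$.
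\end{prop}
\begin{proof}
By Lemma~\ref{lem:tail} and \eqref{eqn:reflection}, $\eps\ge0$ under either hypothesis. Suppose that $a=\sup\eta>0$. Then $\phi<\phi^a$ in $\Sigma$, and evaluating at a highest point of the interface gives $W'(a)<0$. By \eqref{eqn:W}, this forces $\theta<0$. Similarly, $\inf\eta<0$ forces $\theta>0$. So, after a reflection, $\theta<0$ and $\eta\ge0$. Lemma~\ref{lem:tail} now gives $\eps>0$, and $\Psi(X,h)=-\phi(X,h)<0$ gives $\eta>0$.

Put $\eta^\lambda(X)=\eta(2\lambda-X)$. For $X>\lambda$,
\begin{equation}\label{eqn:planes}
\phi(2\lambda-X,Y)-\phi(X,Y)=\int_\lambda^\infty\!\!\int_{h+\eta(X')}^{h+\eta^\lambda(X')}G^\lambda\,dY'dX',
\end{equation}
where $G^\lambda=G(X-X',Y,Y')-G(X+X'-2\lambda,Y,Y')$ lies strictly between $0$ and $G(X-X',Y,Y')$.

We claim that there is $R>0$ such that, for every $\lambda$,
\begin{equation}\label{eqn:claim}
\eta^\lambda\ge\eta\ \text{ on }(\lambda,\infty)\cap[-R,R]\quad\Longrightarrow\quad\eta^\lambda\ge\eta\ \text{ on }(\lambda,\infty).
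\end{equation}
If the implication fails, then $s=\sup_{X>\lambda}(\eta-\eta^\lambda)>0$ is attained at some $X_1$ with $|X_1|>R$. Let $Y_1=h+\eta^\lambda(X_1)$, so that $\Psi(X_1,Y_1+s)=0=\Psi(2\lambda-X_1,Y_1)$. With errors which tend to $0$ as $R\to\infty$, uniformly in $\lambda$,
\[
(c-o(1))s\le\Psi(X_1,Y_1+s)-\Psi(X_1,Y_1)=\phi(X_1,Y_1)-\phi(2\lambda-X_1,Y_1)\le(hm+o(1))s.
\]
For the last inequality we kept only those $X'$ in \eqref{eqn:planes} with $\eta>\eta^\lambda$. These satisfy $|X'|>R$, so $Y_1$ and $Y'$ are close to $h$, and $\int_\R G(x,h,h)\,dx=hm$. Since $c>hm$, the claim follows.

Let $\lambda_0$ be the infimum of those $\lambda$ such that $\eta^\mu\ge\eta$ on $(\mu,\infty)$ for all $\mu\ge\lambda$. By \eqref{eqn:claim}, $\lambda_0\le R$. Also $\lambda_0>-\infty$, because $\eta$ is positive and decays.

Suppose that $\eta^{\lambda_0}\not\equiv\eta$. Then \eqref{eqn:planes} is positive for $\lambda=\lambda_0$, and Fatou's lemma gives $V(\lambda_0,Y)=\phi_X(\lambda_0,Y)<0$. Now $\phi$ takes equal values at points of the interface with equal heights, so $\eta^{\lambda_0}>\eta$ on $(\lambda_0,\infty)$. By \eqref{eqn:kinematic}, $\eta_X(\lambda_0)$ is non-zero, and hence negative. The continuous function $(\eta^\lambda(X)-\eta(X))/(X-\lambda)$ is therefore positive for $\lambda\le X\le R$ when $\lambda$ is close to $\lambda_0$. Together with \eqref{eqn:claim}, this contradicts the definition of $\lambda_0$.

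So $\eta$ is symmetric about $\lambda_0$, and the inequalities for $\mu\geq\lambda_0$ show that it is non-increasing on $(\lambda_0,\infty)$.
\end{proof}

\section{Reformulation}\label{sec:reformulation}

By \eqref{eqn:reflection} and Proposition~\ref{prop:symmetry}, we may assume from now on that $\theta<0$. We put $\beta=-\theta/3>0$, so that $\hat h=h+2\beta$, $\omega_0=2-3h-3\beta$, and
\begin{equation}\label{eqn:eps0}
Q_0=\eps h+\tfrac12h^2(h+3\beta),\qquad Q_1=m(\eps-\eps_0),\qquad\text{where }\eps_0=\tfrac12m(3\beta-m).
\end{equation}

\subsection{Monotone profiles}

We need a class of solutions which allows for singular interfaces and for truncation in $X$. Let $0<L\le\infty$ and $c>0$. Let $\eta\colon\R\to[0,m]$ be even, non-increasing in $|X|$, continuous at $0$, and zero for $|X|>L$. Set
\[
\phi=\G\one_D,\qquad\Psi=\Psi_c-\phi,\qquad(U,V)=(\Psi_Y,-\Psi_X),\qquad a=\eta(0),\qquad r=\lim_{X\to\infty}\eta(X).
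\]
The \emph{completed graph} is the graph of $h+\eta$ over $(-L,L)$, with any jumps filled in by vertical segments. We call $(c,\eta)$ an \emph{$L$-profile} if
\[
\Psi\le0\text{ in }D,\qquad\Psi=0\text{ on the completed graph}.
\]
We identify a profile with the pair $(c,\phi)$. It is \emph{trivial} if $\eta\equiv0$, and \emph{solitary} if it is non-trivial, $L=\infty$ and $r=0$. It is \emph{regular} if $a<m$ and $U>0$ on the set $\Gamma=\overline D\cap\{\Psi=0\}$.

A non-trivial profile has $\eta>0$ on $(-L,L)$, since $\Psi(X,h)<0$. For a solitary profile, \eqref{eqn:horizontal} shows that $\Psi$ is strictly increasing in $|X|$ inside $\Sigma$. Hence $\Gamma$ is the completed graph, and $\Psi>0$ at points outside $\overline D$ with $h<Y<h+a$. Such a profile is a weak solution of the Euler equations, because its vorticity $\omega$ satisfies $\omega\nabla\Psi=\nabla(\omega\Psi)$. By \eqref{eqn:horizontal} again, the waves in Proposition~\ref{prop:symmetry} are solitary profiles.

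We record two facts about the axis $X=0$, valid for every profile. First, $\phi\le\phi^a$ and $\Psi(0,h+a)=0$ give
\begin{equation}\label{eqn:crest}
W'(a)\le0.
\end{equation}
Second, above the crest $\phi(0,\cdot)$ is non-negative, vanishes at $Y=1$, and is convex because $\phi_{YY}=-\phi_{XX}\ge0$. It is therefore non-increasing, and so
\begin{equation}\label{eqn:axis}
\Psi_{YY}(0,Y)\le\omega_1,\qquad\Psi_Y(0,Y)\ge c+\omega_1(Y-h)\qquad\text{for }h+a<Y<1.
\end{equation}

\begin{lem}[Flow force]\label{lem:force}
For an $L$-profile, the quantity
\[
S=\int_0^1\big(\tfrac12(\phi_Y^2-\phi_X^2)+\one_D\Psi\big)\,dY
\]
is independent of $X\in(-L,L)$, and
\begin{equation}\label{eqn:Screst}
S=W(a)+\frac12\int_0^1\big(\phi_Y(0,Y)-\phi^a_Y(Y)\big)^2\,dY.
\end{equation}
\begin{enumerate}[label=\rm(\alph*)]
\item If $L<\infty$, then $S\le0$.
\item If $L=\infty$ and $r>0$, then $2\eps=r(3\beta-r)$ and $S=\frac18r^3(2\beta-r)$.
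\item A solitary profile has $S=0$ and $0<\eps<\beta a-\frac14a^2\le\beta^2$. If $2\beta\ge m$, it also has $Q_1<0$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\Psi$ vanishes on the completed graph, $\partial_X(\one_D\Psi)=-\one_D\phi_X$ for $|X|\neq L$. Integration by parts then gives $S'=-\int_0^1\phi_X(\Delta\phi+\one_D)\,dY=0$ for $|X|\ne L$. At $X=0$ we have $\phi_X=0$ and $\int_h^{h+a}\phi\,dY=\int_0^1\phi_Y\phi_Y^a\,dY$, which gives \eqref{eqn:Screst}.

If $L<\infty$, the integral defining $S$ vanishes for $X>L$, because $\phi$ decays. Only its non-positive last term can jump at $X=L$, and (a) follows.

If $L=\infty$, then $\phi(X+\cdot,\cdot)\to\phi^r$ in $C^1_{\rm loc}$ as $X\to\infty$. Hence $W'(r)=0$ and $S=W(r)$, and (b) follows from \eqref{eqn:W}.

For a solitary profile, $S=W(0)=0$ and $\phi<\phi^a$ in $\Sigma$. So \eqref{eqn:Screst} gives $W(a)<0$, that is, $\eps<\beta a-a^2/4$. Lemma~\ref{lem:tail} gives $\eps>0$. If $2\beta\ge m$, then $\beta a-a^2/4\le\beta m-m^2/4\le\eps_0$, so that $Q_1<0$.
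\end{proof}

The definition of a profile, \eqref{eqn:axis}, \eqref{eqn:Screst} and part (b) remain valid for $h=0$. This case arises only as a limit, in Lemma~\ref{lem:nearwall} and Section~\ref{sec:gap}.

\begin{lem}[Compactness]\label{lem:compact}
Consider $L_n$-profiles whose parameters $(h_n,\beta_n,c_n,L_n)$ converge to a point of $[0,1)\times(0,\infty)^2\times(0,\infty]$.
\begin{enumerate}[label=\rm(\alph*)]
\item A subsequence converges to an $L$-profile, in the sense that $\eta_n\to\eta$ almost everywhere, $\phi_n\to\phi$ in $C^1_{\rm loc}(\overline\Sigma)$, $a_n\to a$ and $S_n\to S$.
\item Suppose that $h>0$ and $\beta$ are fixed. If the limit is regular and has $r=0$, then the terms of this subsequence are eventually regular. If the limit is trivial, then also $\|\phi_n\|_{C^1(\overline\Sigma)}\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
Helly's theorem gives the convergence of $\eta_n$, and hence that of $\phi_n$. We may also assume that $a_n\to a'\ge a$. Every point of the limiting completed graph is a limit of points on the completed graphs of the $\eta_n$, so the limit is a profile. The same is true of every point $(0,Y)$ with $h+a<Y<h+a'$, so $\Psi$ vanishes at such points. By \eqref{eqn:axis}, however, $\Psi(0,\cdot)$ is strictly concave or strictly increasing above $h+a$. Hence $a'=a$, and then $S_n\to S$ by \eqref{eqn:Screst}.

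If the limit is trivial, then $a_n\to0$, so $\|\phi_n\|_{C^1}\to0$ and $U_n\to c$ uniformly on $\Gamma_n$. Otherwise every accumulation point of the sets $\Gamma_n$ lies in $\Gamma$. So for each $R$ we have $U_n>0$ on $\Gamma_n\cap\{|X|\le2R\}$ when $n$ is large. Since $r=0$, monotonicity makes $\eta_n$ uniformly small on $|X|\ge R$ when $R$ and then $n$ are large. This gives $U_n\ge c/2$ on the rest of $\Gamma_n$.
\end{proof}

\subsection{The velocity on the interface}

\begin{lem}\label{lem:smooth}
The interface of a solitary profile is a smooth graph near each of its points in $\Sigma$ at which $U>0$. A regular solitary profile is a solitary wave of \eqref{eqn:problem}.
\end{lem}
\begin{proof}
Near such a point we may use $p=\Psi$ as a coordinate and write $Y=y(X,p)$, with $y\in C^{1,\alpha}$. This function solves the elliptic equation
\[
\partial_p\Big(\frac{1+y_X^2}{2y_p^2}\Big)-\partial_X\Big(\frac{y_X}{y_p}\Big)=\omega_1+\one_{p<0}.
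\]
The right-hand side does not depend on $X$. Schauder estimates for equations in divergence form, applied repeatedly to difference quotients in $X$, therefore give $\partial_X^ky\in C^{1,\alpha}$ for every $k$. So $\eta=y(\,\cdot\,,0)-h$ is smooth.

For a regular solitary profile, $U$ has a positive lower bound on $\Gamma$, because it tends to $c$ at infinity. The estimates are then uniform in $X$. Schauder estimates for the Dirichlet problem in each layer give the required regularity of $U$ and $V$.
\end{proof}

The next lemma is the reason for the hypothesis \eqref{eqn:H}.

\begin{lem}\label{lem:transversal}
Assume \eqref{eqn:H}. Let $\chi\colon\Sigma\to[0,1]$ be non-increasing in $Y$, and let $\Psi$ be the bounded solution of $\Delta\Psi=\omega_1+\chi$ with $\Psi(X,0)=-Q_0$ and $\Psi(X,1)=Q_1$. Then $\Psi_Y>0$ at every zero of $\Psi$. In particular, every profile is regular.
\end{lem}
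\begin{proof}
We have $\Psi=P-\Phi$, where $\Phi=\G\chi$ and
\[
P(Y)=-Q_0(1-Y)+Q_1Y-\tfrac12\omega_1Y(1-Y).
\]
At a zero of $\Psi$, $0<Y<1$ and $P=\Phi\ge0$. If $\omega_1\ge0$, then Lemma~\ref{lem:vertical} gives
\[
\Psi_Y\ge P'-P/Y=Q_0/Y+\tfrac12\omega_1Y>0.
\]
This did not use the sign of $\theta$, so the case $\omega_0\le0$ follows from \eqref{eqn:reflection}, which replaces $\chi$ by $1-\chi(X,1-Y)$.

Now let $\omega_1<0<\omega_0$. By the same reflection we may assume that $Y\le\frac12$. The partial fraction expansion of the cotangent gives
\[
\pi\cot\pi Y=\sum_{n\ge0}\frac{1-2Y}{n(n+1)+Y(1-Y)}\le\frac{1-2Y}{Y(1-Y)}+(1-2Y).
\]
Hence, by Lemma~\ref{lem:vertical} and \eqref{eqn:H1},
\[
\Psi_Y\ge Q_0\frac{1-Y}Y+Q_1\frac Y{1-Y}-(1-2Y)P>\frac{1-Y}{Y}\Big(Q_0-\tfrac12|\omega_1|Y^2(1-2Y)\Big).
\]
Since $Y^2(1-2Y)\le1/27$, the right-hand side is non-negative by \eqref{eqn:H2}.

For a profile we take $\chi=\one_D+\one_{Y<h}$, and note that $Q_1>0$ forces $a<m$.
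\end{proof}

When the vorticity has one sign, overturning is impossible whatever the fluxes.

\begin{lem}\label{lem:onesign}
If $\omega_0\omega_1\ge0$, then a solitary profile with $a<m$ has $U>0$ on $\Gamma\cap\{X\ne0\}$.
\end{lem}
\begin{proof}
Suppose that $\omega_1\ge0$. Then $Q_1=\Psi_c(1)>0$, and $Q_0>0$ by \eqref{eqn:eps0}. So Lemma~\ref{lem:transversal} applies.

Suppose instead that $\omega_0\le0$. Put $H=h+a$ and $y=H-Y$. In the strip $0<y<H$ we write $\Psi=u-Q_0y/H+\Phi$. Here $\Phi$ is the Green potential of $-\Delta\Psi$ in this strip, and $u$ is the bounded harmonic function equal to $\Psi$ on $y=0$ and to $0$ on $y=H$.

The function $-\Delta\Psi$ is non-negative and non-increasing in $y$. So $\partial_y(\Phi/y)\le0$, by Lemma~\ref{lem:vertical} and scaling. By \eqref{eqn:horizontal}, $u>0$ on $y=0$ for $X\ne0$. The Poisson kernel divided by $y$ is a positive multiple of
\[
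\frac{\sin(\pi y/H)}{y}\cdot\frac1{\cosh(\pi x/H)-\cos(\pi y/H)},
\]
and both factors have negative $y$ derivative. Therefore $\partial_y(\Psi/y)<0$, which means that $U>0$ at every zero of $\Psi$ with $0<Y<H$. These zeros include all points of $\Gamma$ with $X\ne0$.
\end{proof}

\begin{prop}[Corner]\label{prop:corner}
Suppose that a solitary profile has $a<m$ and $U(0,h+a)\le0$. Then its crest is a stagnation point, $\eta$ is $C^1$ for small $X\neq0$, and $\eta_X(0\pm)=\mp1$.
\end{prop}
\begin{proof}
We use coordinates $(x,y)$ centred at the crest, and write $B_\rho$ for discs about it. Since $\Psi$ is even in $x$ and $\Psi\le0$ in $D$, both $\Psi$ and $\nabla\Psi$ vanish at the origin. By \eqref{eqn:axis}, this requires $\omega_1<0$.

Let $A(\rho)$ be the mean of $\Psi_{xx}$ over $B_\rho$, and let $\Psi^\rho(x,y)=\rho^{-2}\Psi(\rho x,\rho y)$. As $\Delta\Psi$ is bounded, $D^2\Psi$ has bounded mean oscillation near the origin. The mean of $\Psi_{xy}$ over $B_\rho$ is zero by symmetry. It follows that, as $\rho\to0$,
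\begin{equation}\label{eqn:blowup}
\Psi^\rho-\tfrac12A(\rho)(x^2-y^2)\quad\text{is bounded in }W^{2,q}_{\rm loc}(\R^2)\text{ for every }q<\infty.
\end{equation}
In polar coordinates, $A(\rho)=(\pi\rho)^{-1}\int_0^{2\pi}\Psi_x\cos\vartheta\,d\vartheta$, with $\Psi_x$ evaluated on $\partial B_\rho$. Green's identity for the functions $x$ and $\Psi_x$, justified by mollification, gives for almost every $\rho$
\begin{equation}\label{eqn:A}
\pi\rho^3A'(\rho)=\int_{B_\rho}x\,\partial_x\one_D=-\int_{B_\rho}|x|\,|\partial_x\one_D|.
\end{equation}
So $A(\rho)$ has a limit in $(-\infty,\infty]$ as $\rho\to0$.

Suppose that this limit is finite. By \eqref{eqn:blowup} and the monotonicity of $D$, along a sequence we have $\Psi^\rho\to\Psi^0$ in $C^1_{\rm loc}$ and $\one_{D/\rho}\to\chi$ in $L^1_{\rm loc}$. For every $R>1$, $A(\rho)-A(R\rho)\to0$, so \eqref{eqn:A} shows that the even function $\chi$ is independent of $x$.

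The function $\Psi_x$ is positive and superharmonic for $x>0$, so the Hopf lemma gives $\Psi_x\ge\kappa x$ for $x>0$ near the origin. Hence $\Psi^0\to\infty$ along every horizontal line. Since $\chi=0$ where $\Psi^0>0$, we conclude that $\chi\equiv0$. Thus $\Delta\Psi^0=\omega_1$. Moreover $\Psi^0\ge0$ for $y<0$, because $\chi=1$ wherever $y<0$ and $\Psi^0<0$. The smooth function $\Psi^0$ vanishes with its gradient at the origin, so its Hessian there is positive semi-definite. This contradicts $\omega_1<0$.

Therefore $A(\rho)\to\infty$, and $\Psi^\rho/A(\rho)\to\frac12(x^2-y^2)$ in $C^1_{\rm loc}$. As $(x,y)\in\Gamma$ tends to the origin with $x>0$, it follows that $y/x\to-1$, that $\Psi_y>0$, and that $\eta_X=-\Psi_x/\Psi_y\to-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
By Proposition~\ref{prop:symmetry}, a translate of the wave is a solitary profile. Lemma~\ref{lem:force}(c) gives $0<\eps<\beta^2$ and $a>2\beta-2\sqrt{\beta^2-\eps}$, which is \eqref{eqn:amplitude}. For $X>0$ we have $\eta_XU=V<0$ on the interface, by \eqref{eqn:horizontal}. Hence $\eta_X<0$ and $U>0$ there. Since $\eta$ has no corner, Proposition~\ref{prop:corner} gives $U>0$ at the crest as well. Lemma~\ref{lem:smooth} gives smoothness.
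\end{proof}

We finish this section by describing the crest when the conjugate interface is close to the upper wall.

\begin{lem}\label{lem:nearwall}
Let $h_*\in[0,1)$ and $m_*=1-h_*$. If $(h,\beta,\eps)$ is sufficiently close to $(h_*,\frac12m_*,\frac14m_*^2)$, then every solitary profile satisfies
\[
U(0,Y)\ge\tfrac18m_*^2\quad\text{for }h+a\le Y\le1,\qquad\text{and hence}\qquad Q_1\ge\tfrac18m_*^2(m-a).
\]
\end{lem}
\begin{proof}
Take any sequence of solitary profiles whose parameters tend to this point, and pass to a limit using Lemma~\ref{lem:compact}(a). By Lemma~\ref{lem:force}(c), the limit has $a=m_*$ and $S=0$. Since $W(m_*)=0$, \eqref{eqn:Screst} gives $\phi(0,\cdot)=\phi^{m_*}$. In the limit $c=h_*m_*+\frac14m_*^2$ and $\omega_1=-\frac12(1+3h_*)$, so
\[
U(0,1)=c+\omega_1m_*+\tfrac12(1-h_*^2)=\tfrac14m_*^2.
\]
The result follows, because $h_n+a_n\to1$ and $U_n(0,\cdot)\to U(0,\cdot)$ uniformly.
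\end{proof}

\section{Waves of large amplitude}\label{sec:existence}

We use the fixed point index \cite[Section~11]{Amann}. Let $\mathcal P$ be a compact convex subset of a Banach space, and let $\mathcal N\subset\mathcal P$ be relatively open. The index assigns an integer to each continuous map $T\colon\overline{\mathcal N}\to\mathcal P$ with no fixed points on $\partial\mathcal N$. It is $1$ for a constant map into $\mathcal N$, it is $0$ if there are no fixed points, and it is additive over disjoint open sets which together contain all the fixed points. If $T(t,\cdot)$ is a continuous family, defined on the closure of a relatively open subset of $[t_1,t_2]\times\mathcal P$ and with no fixed points on its boundary, then the index on the slice at $t$ does not depend on $t$. In particular, the index is $1$ if $\mathcal N$ is convex and non-empty and $T(\overline{\mathcal N})\subset\mathcal N$.

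\subsection{The fixed point equation}

Fix $h$ and $\beta$, and let $L<\infty$. Let $\mathcal X_L$ consist of the functions $\chi\colon\Sigma\to[0,1]$ which vanish outside $[-L,L]\times[h,1]$ and which, on this rectangle, are even in $X$ and non-increasing in both $|X|$ and $Y$. This set is convex and is compact in $L^1$. So $\mathcal P_L=\G\mathcal X_L$ is a compact convex subset of $C^1(\overline\Sigma)$.

Let $\mathcal O_L$ be the set of $(c,\phi)\in(0,\infty)\times\mathcal P_L$ with the following property. For each $X\in[-L,L]$, the function $\Psi=\Psi_c-\phi$ has a first zero $Y=h+\eta(X)$ in $[h,1)$, and $\Psi_Y>0$ there. Since $\Psi(X,h)\le0$, the implicit function theorem shows that $\mathcal O_L$ is relatively open, and that $\eta\in C([-L,L])$ depends continuously on $(c,\phi)$. By \eqref{eqn:horizontal}, $\eta$ is even and non-increasing in $|X|$. Extending it by zero, we obtain a continuous map
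\[
T\colon\mathcal O_L\to\mathcal P_L,\qquad T(c,\phi)=\G\one_{\{h<Y<h+\eta(X)\}}.
\]

The solutions of $\phi=T(c,\phi)$ in $\mathcal O_L$ are exactly the regular $L$-profiles. Indeed, for a regular profile $\Psi\le0$ on each vertical section of $\overline D$ and $\Psi_Y>0$ at its zeros, so $\Psi$ vanishes only at the top of the section. The converse is immediate.

\begin{lem}\label{lem:index}
Let $c_*>0$ with $c_*\ne hm$. There are $\delta,L_0>0$ such that the following holds for $|c-c_*|\le\delta$ and $L_0\le L<\infty$. The only fixed point of $T(c,\cdot)$ with $\|\phi\|_{C^1}\le\delta$ is $0$. Its index is $1$ if $c_*>hm$, and $0$ if $c_*<hm$.
\end{lem}
\begin{proof}
Let $\phi\in\mathcal P_L$ with $\|\phi\|_{C^1}\le\delta$. For small $\delta$ we have $(c,\phi)\in\mathcal O_L$, and
\[
\eta=(c_*^{-1}+o(1))\,\phi(\,\cdot\,,h)\qquad\text{on }[-L,L]
\]
as $\delta\to0$, uniformly in $L$ and $\phi$.

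Suppose that $c_*>hm$. Then $0\le T(c,\phi)\le\phi^{\eta(0)}\le(hm+o(1))\eta(0)$. For small $\delta$ this gives $\|T(c,\phi)\|_\infty<\|\phi\|_\infty$ unless $\phi=0$. The homotopy $tT$, $0\le t\le1$, proves the claim.

Suppose that $c_*<hm$, and fix a non-zero $e\in\mathcal P_L$. It is enough to show that $\phi=(1-t)T(c,\phi)+te$ has no solution with $0<\|\phi\|_{C^1}\le\delta$ and $0\le t\le\delta$, since $0$ is not a solution for $t>0$. For such a solution, $u=\phi(\,\cdot\,,h)$ is positive, and
\[
u\ge k*(u\one_{[-L,L]}),\qquad k(x)=(c_*^{-1}-o(1))\,\one_{|x|\le1/\delta}\min_{h\le Y'\le h+2\delta/c_*}G(x,h,Y').
\]
Fix $\delta$ so small that $\int k>1$, and let $v=\cos(\pi X/2L)\one_{[-L,L]}$. If $2L\ge1/\delta$, then on $[-L,L]$,
\[
k*v\ge\sigma v,\qquad\text{where }\sigma=\int k(x)\cos(\pi x/2L)\,dx,
\]
because the cosine is non-positive for $L\le|X|\le3L$. Hence $\int uv\ge\sigma\int uv$. For large $L$ we have $\sigma>1$, a contradiction.
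\end{proof}

\subsection{Waves of prescribed speed}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Necessity follows from Theorem~\ref{thm:necessary} and the last statement of Lemma~\ref{lem:force}(c). So assume \eqref{eqn:H}, $0<\eps<\beta^2$ and $2\beta<m$.

Let $\phi=\G\chi\in\mathcal P_L$, and apply Lemma~\ref{lem:transversal} to $\chi+\one_{Y<h}$. It shows that $\Psi$ has exactly one zero on each vertical line, and that $\Psi_Y>0$ there. So $T=T(c,\cdot)$ is defined on all of $\mathcal P_L$, and
\[
T\phi=\G\one_{D(\phi)},\qquad D(\phi)=\{|X|<L,\ Y>h,\ \phi>\Psi_c\}.
\]

\emph{Step 1: a barrier.} Let $\chi$ minimise $J(\chi)=\int_\Sigma\chi(\Psi_c-\frac12\G\chi)$ over $\mathcal X_L$. For the indicator function of $[-L,L]\times[h,h+2\beta]$, the value of $J$ is
\[
2LW(2\beta)+O(1)=4L\beta^2(\eps-\beta^2)+O(1).
\]
We can therefore fix $L=L_*$ so that the minimum is negative. Put $\phi_*=\G\chi\ne0$, $D_*=D(\phi_*)$ and $\chi'=\one_{D_*}\in\mathcal X_{L_*}$. Then
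\[
0\le J(\chi')-J(\chi)=\int(\chi'-\chi)(\Psi_c-\phi_*)-\frac12\int(\chi'-\chi)\,\G(\chi'-\chi).
\]
The first integral is non-positive and $\G$ is positive definite, so $\chi'=\chi$. Thus $\phi_*$ is a non-trivial regular $L_*$-profile.

\emph{Step 2: a third fixed point.} For $L>L_*$, the set
\[
\mathcal A=\{\phi\in\mathcal P_L:\phi>\phi_*\text{ on }\overline{D_*}\}
\]
is convex and relatively open, and its closure does not contain $0$. If $\phi\ge\phi_*$ on $\overline{D_*}$, then $D(\phi)$ contains $D_*$, and also a set of positive measure in $L_*<|X|<L$. Hence $T\phi>\phi_*$ in $\Sigma$. So $\mathcal A$ is non-empty and $T(\overline{\mathcal A})\subset\mathcal A$.

It follows that $T$ has index $1$ on $\mathcal A$, and it also has index $1$ on $\mathcal P_L$. For large $L$ it has index $1$ at $0$, by Lemma~\ref{lem:index}. By additivity there is a non-zero fixed point $\phi_L\notin\mathcal A$. It satisfies $\|\phi_L\|_{C^1}>\delta$, with $\delta$ independent of $L$.

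\emph{Step 3: the limit.} By Lemmas~\ref{lem:compact} and~\ref{lem:force}(a), along a sequence $L\to\infty$ the $\phi_L$ converge to a non-trivial $\infty$-profile $\phi$ with $S\le0$.

Suppose that $r>0$. By Lemma~\ref{lem:force}(b), $r\ge2\beta$, and the non-zero roots of $W'$ are $r$ and $3\beta-r<r$. So $W'>0$ beyond $r$, and \eqref{eqn:crest} shows that $D_*$ lies below $Y=h+r$. Then $\phi\ge\phi^r>\phi_*$ in $\Sigma$. As $\overline{D_*}$ is a compact subset of $\Sigma$, we get $\phi_L\in\mathcal A$ for large $L$ in the sequence, a contradiction.

The limit is therefore solitary. By Lemmas~\ref{lem:transversal} and~\ref{lem:smooth}, it is a wave of elevation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Necessity, and the case $\theta=0$, follow from Theorem~\ref{thm:necessary}. The hypotheses are invariant under \eqref{eqn:reflection}, so let $\theta<0$, that is, $\omega_0<2-3h$.

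In each case $1-2h\le\omega_0\le2-2h$. By \eqref{eqn:fluxes}, this gives \eqref{eqn:H1} for all $\eps>0$. It also gives $3\beta\le m$, so that $0<\hat h<1$. It remains to check \eqref{eqn:H2} at $\eps=0$ when $s=-\omega_1\in(0,1)$. The two inequalities read
\[
27h^2(1-2h+s)\ge s,\qquad27m^2(2h-s)\ge1-s.
\]
They are clear in case (c). In case (b) we have $s\le h<\frac12$. Both inequalities are linear in $s$, and they hold at $s=0$ and at $s=h$ because $27hm\ge1$.
\end{proof}

\subsection{The global continuum}

A \emph{continuum} is a compact connected metric space. We use three facts from \cite[Chapters~4 and~5]{Nadler}.
\begin{enumerate}[label=\rm(T\arabic*)]
\item If no component of a compact metric space meets both of two closed sets, then the space is the union of two disjoint compact sets, one containing each.
\item A sequence of continua in a compact metric space has a subsequence which converges, in the Hausdorff distance, to a continuum.
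\item If $\mathcal U$ is a proper open subset of a continuum, then no component of $\mathcal U$ has its closure contained in $\mathcal U$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $I=[\frac12hm,\,hm+\beta^2]$. By Lemma~\ref{lem:compact}, the profiles with $c\in I$ and $1\le L\le\infty$ form a compact subset of $I\times C^1_{\rm loc}(\overline\Sigma)$. Call such a profile \emph{terminal} if it is not regular, or if it is non-trivial and $c\in\partial I$.

\emph{Step 1: truncated continua.} Let $L$ be large and finite, and let $Z$ be the compact set of $L$-profiles with $c\in I$. Its terminal elements form a closed subset, by Lemmas~\ref{lem:compact}(b) and~\ref{lem:index}. We claim that the component $\mathcal K_L$ of $Z$ which contains $I\times\{0\}$ has a terminal element.

If it does not, then (T1) splits $Z$ into disjoint compact sets $Z'\supset I\times\{0\}$ and $Z''$, with every terminal element in $Z''$. Choose a relatively open neighbourhood of $Z'$ in $I\times\mathcal P_L$ whose closure lies in $\mathcal O_L\setminus Z''$. The index of $T(c,\cdot)$ on its slices is independent of $c$. For $c\in\partial I$, however, the only fixed point in the slice is $0$. By Lemma~\ref{lem:index}, the index is $0$ at one end of $I$ and $1$ at the other. This contradiction proves the claim.

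\emph{Step 2: the limit $L\to\infty$.} By (T2), a sequence of the $\mathcal K_L$ converges to a continuum $\mathcal K_\infty\supset I\times\{0\}$ of $\infty$-profiles with $S\le0$. By Lemmas~\ref{lem:compact}(b) and~\ref{lem:index}, its non-trivial elements can accumulate on $I\times\{0\}$ only at $(hm,0)$. So the map which collapses $I\times\{0\}$ to this point is continuous on $\mathcal K_\infty$. Its image $\mathcal K$ is a continuum, consisting of $(hm,0)$ and non-trivial profiles.

Let $\mathcal U\subset\mathcal K$ consist of $(hm,0)$ and the regular solitary profiles. By Lemma~\ref{lem:force}(b), every element of $\mathcal K$ has $r=0$ or $r\ge2\beta$. Since $r\le\eta(X)$ for all $X$, the elements near a point of $\mathcal U$ have $r=0$. They are regular by Lemma~\ref{lem:compact}(b). Hence $\mathcal U$ is open in $\mathcal K$.

A limit of terminal elements of the $\mathcal K_L$ is non-trivial, by Lemmas~\ref{lem:compact}(b) and~\ref{lem:index}. It is not a regular solitary profile, by Lemmas~\ref{lem:compact}(b) and~\ref{lem:force}(c). Hence $\mathcal U\ne\mathcal K$.

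Let $\mathcal C$ be the component of $\mathcal U$ containing $(hm,0)$. Its other elements are waves of elevation, by Lemma~\ref{lem:smooth}. Within $\mathcal U$, convergence of profiles implies uniform convergence of $\eta$, because these functions are monotone in $|X|$ and the limit is continuous and decays. So $\mathcal C$ is connected in $\R\times L^\infty(\R)$.

\emph{Step 3: the alternatives.} By (T3), some sequence in $\mathcal C$ converges to a profile in $\mathcal K\setminus\mathcal U$. This profile has $S=0$.

Suppose that $r>0$. Then Lemma~\ref{lem:force}(b) gives $r=2\beta$ and $\eps=\beta^2$, and \eqref{eqn:crest} gives $\eta\equiv2\beta$. This is (i), and it requires $2\beta\le m$. If $2\beta=m$, then Lemma~\ref{lem:nearwall} gives $Q_1\ge0$ far along the sequence, contrary to Lemma~\ref{lem:force}(c). So $\hat h<1$.

Suppose that $r=0$, so that the limit is a solitary profile which is not regular. It has $\eps>0$, and by Lemma~\ref{lem:transversal} it violates \eqref{eqn:H}. If $a=m$, we have (iii). In that case $Q_1=0$, so $\hat h<1$ by Lemma~\ref{lem:force}(c).

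Finally, let $a<m$. We have $U\ge0$ on $\Gamma$, because $\Psi\le0$ in $D$. So $U$ vanishes somewhere on $\Gamma$. If this happens at a point with $X\ne0$, then $V\ne0$ there by \eqref{eqn:horizontal}. This is (iv), and $\omega_0\omega_1<0$ by Lemma~\ref{lem:onesign}. Otherwise $U$ vanishes only at the crest, and Lemma~\ref{lem:smooth} and Proposition~\ref{prop:corner} give (ii).
\end{proof}

\section{Missing speeds}\label{sec:gap}

Both parts of Theorem~\ref{thm:gap} concern speeds near the one at which $Q_1$ vanishes. By \eqref{eqn:eps0}, this happens at $\eps=\eps_0$, and
\begin{equation}\label{eqn:difference}
\beta^2-\eps_0=\tfrac12(m-2\beta)(m-\beta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gap}\,\textup{(a)}]
Let $2\beta$ be slightly less than $m$. Then $\omega_0$ is close to $\frac12(1-3h)<0$, so $\omega_0\omega_1>0$. By \eqref{eqn:difference}, $\eps_0$ lies in $(0,\beta^2)$ and is close to $m^2/4$. There is no wave of elevation at $\eps=\eps_0$, since Lemma~\ref{lem:nearwall} would give $Q_1>0$. On the other hand, Theorem~\ref{thm:range} gives one for every $\eps\in(\eps_0,\beta^2)$, and Theorem~\ref{thm:global} gives one for every small $\eps>0$.
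\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}\,\textup{(b)}]
Fix $\beta$ slightly less than $\frac12$, let $h\to0$, and take $\eps=\eps_0+h$. For small $h$, \eqref{eqn:H1} and \eqref{eqn:range} hold by \eqref{eqn:eps0} and \eqref{eqn:difference}, and Lemma~\ref{lem:nearwall} applies with $h_*=0$. Suppose that there is a solitary wave for each small $h$. By Theorem~\ref{thm:necessary}, these waves are solitary profiles after translation.

\emph{Step 1: a profile which meets the wall.} By Lemma~\ref{lem:compact}(a), a sequence of these waves converges to an $\infty$-profile with $h=0$, $Q_1=0$, $S=0$ and $\eps<\beta^2$. Lemma~\ref{lem:force}(b) gives $r=0$, and Lemma~\ref{lem:nearwall} gives $a=1$ and $U(0,1)>0$. Hence $\Psi<0$ at the points of $\Sigma$ near $(0,1)$, and so $\eta=1$ near $X=0$. Thus $X_*=\sup\{X:\eta(X)=1\}$ is positive and finite.

Put $x=X-X_*$ and $y=1-Y$. Near the origin, $D=\{x<\xi(y)\}$ up to a null set, where $\xi\ge0$ and $\xi(0+)=0$. In these coordinates
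\begin{equation}\label{eqn:contact}
\Psi(x,0)=0,\qquad\Psi(\xi(y),y)=0,\qquad\Psi(0,y)\le0.
\end{equation}
The first two relations give $\Psi_y(0,0)=0$. We will contradict the third.

\emph{Step 2: an expansion on $x=0$.} Near the origin, the part of $\Psi$ which is even in $x$ has Laplacian $\bar\omega+\frac12\one_E$. Here $E=\{|x|<\xi(y),\ 0<y<y_0\}$ for a small $y_0$, and
\[
\bar\omega=\omega_1+\tfrac12=\tfrac32-3\beta>0.
\]
This even part is therefore $\frac12\bar\omega y^2$, minus the half-plane Green potential of $\frac12\one_E$, plus a harmonic function which is odd in $y$. Let $G_+$ be the Green function of $y>0$, and put
\[
k(z')=G_+((0,1),z')-\partial_yG_+((0,0),z').
\]
Then $k$ is integrable: it is $O(|z'|^{-1})$ near $0$, logarithmic near $(0,1)$, and $O(|z'|^{-3})$ at infinity. By scaling and $\Psi_y(0,0)=0$,
\begin{equation}\label{eqn:expansion}
\Psi(0,y)=\tfrac12y^2\Big(\bar\omega-\int_{E/y}k\Big)+O(y^3).
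\end{equation}
In particular $\Psi(0,y)\ge-Cy^2$.

\emph{Step 3: the set $E$ is thin.} Near the origin, $\Psi_x$ is positive and superharmonic, and its Riesz measure is $dy$ on the curve $x=\xi(y)$. The Hopf lemma gives $\Psi_x\ge\kappa y$. By \eqref{eqn:contact} and Step~2,
\begin{equation}\label{eqn:thin}
\int_0^{\xi(y)}\Psi_x(x,y)\,dx=-\Psi(0,y)\le Cy^2,
\end{equation}
so $\xi(y)\le Cy$.

Now let $z=(x,y)$, and let $z'=(\xi(y'),y')$ with $|z|\le y'\le y_0$. The bound on $\xi$ gives $G_+(z,z')\ge\kappa y/y'$. Integrating against the Riesz measure, we obtain
\[
\Psi_x(z)/y\ge\kappa\log(y_0/|z|)-C\to\infty\qquad\text{as }z\to0.
\]
So \eqref{eqn:thin} improves to $\xi(y)=o(y)$. By dominated convergence, the integral in \eqref{eqn:expansion} then tends to $0$. Hence $\Psi(0,y)>0$ for small $y>0$, which contradicts \eqref{eqn:contact}.
\end{proof}

\end{document}
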